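\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}

\title{Elementary bounds on stable commutator lengths\\ of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Monden's upper bounds on the stable commutator lengths of Dehn twists are derived by exchanging letters in powers of the chain and lantern relations. The proof needs no quasimorphisms, no duality theorem and no calculation with braid relations. We also improve his lower bounds in the hyperelliptic mapping class group, using the ordering of braids in place of signatures of $4$-manifolds. The new lower bound is sharp for nonseparating curves, and equals $1/15$ in genus $2$.
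\end{abstract}

\section{Introduction}
For an element $x$ of a group $G$, write $\cl_G(x)$ for the minimal number of factors in an expression of $x$ as a product of commutators $[u,v]=uvu^{-1}v^{-1}$, and put $\cl_G(x)=\infty$ if there is no such expression. The \textit{stable commutator length} of $x$ is
\[
\scl_G(x)=\inf_{n\geq 1}\frac{\cl_G(x^n)}{n}.
\]
By subadditivity, this is also the limit along those $n$ for which $x^n\in[G,G]$, if there are any. We have $\scl_G(x^k)=k\scl_G(x)$ for $k\geq1$, and homomorphisms do not increase $\scl$ (see \cite{Ca}).

Throughout, $\Sigma_g$ is a closed connected oriented surface of genus $g\geq2$, $\M_g$ is its mapping class group, and $t_a$ is the right-handed Dehn twist about a simple closed curve $a$. Endo and Kotschick \cite{EK} and Korkmaz \cite{Ko} showed that every nontrivial Dehn twist has stable commutator length at least $1/(18g-6)$. Korkmaz also obtained upper bounds, which Monden improved as follows.

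\begin{theorem}[Monden \cite{Mo1}]\label{upper}
Let $c$ be a nonseparating and $s$ a separating simple closed curve on $\Sigma_g$. Then
\begin{description}
\item[{\rm (1)}] $\scl_{\M_g}(t_c)\leq 1/10$ for $g\geq2$,
\item[{\rm (2)}] $\scl_{\M_g}(t_s)\leq 1/2$ for $g\geq3$,
\item[{\rm (3)}] $\scl_{\M_2}(t_s)\leq 7/10$.
\end{description}
\end{theorem}

The proof in \cite{Mo1} goes through homogeneous quasimorphisms and Bavard's duality theorem \cite{Bav}. So do the later refinements by Calegari, Monden and Sato \cite{CMS} and by Monden and Yoshihara \cite{MY}. A proof by explicit commutator factorizations is contained in \cite{Mo2}. It gives finer information, using a series of lemmas for constructing and merging commutators.

Our main purpose is to prove Theorem~\ref{upper} from one observation: exchanging two factors of a product, or conjugating one of them, costs at most one commutator. The relations to which we apply it are not new. The two lanterns are those of \cite{Mo1}, and the division of a chain into its odd and even curves comes from \cite{CMS,MY}.

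Next, let $\Hy_g\subset\M_g$ be the centralizer of a hyperelliptic involution $\iota$. Let $c$ be an $\iota$-invariant nonseparating curve, and for $1\leq h\leq g-1$ let $s_h$ be an $\iota$-invariant curve that bounds a subsurface of genus $h$. From the signature formula for hyperelliptic Lefschetz fibrations and a signature estimate of Korkmaz, Monden \cite{Mo1} deduced
\begin{equation}\label{old}
\scl_{\Hy_g}(t_c)\geq\frac1{4(2g+1)},\qquad
\scl_{\Hy_g}(t_{s_h})\geq\frac{h(g-h)}{g(2g+1)}.
\end{equation}
For $g=2$, the second bound was raised to $1/5$ in \cite{CMS} by means of $\omega$-signatures. We replace signatures by Dehornoy's ordering of braids and obtain the following bounds, which appear to be new.

\begin{theorem}\label{lower}
For $g\geq2$ and $1\leq h\leq g-1$,
\[
\scl_{\Hy_g}(t_c)\geq\frac{g}{(2g+2)(2g+1)},\qquad
\scl_{\Hy_g}(t_{s_h})\geq\frac{(2h+1)(2g-2h+1)}{(2g+2)(2g+1)}.
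\]
\end{theorem}

These imply (\ref{old}), because $2g+2<4g$ and $(2h+1)(2g-2h+1)>4h(g-h)$. As $\Hy_2=\M_2$, the two theorems give
\[
\scl_{\M_2}(t_c)\leq\frac1{10}<\frac3{10}\leq\scl_{\M_2}(t_{s_1}).
\]
Thus Monden's result that these two lengths differ needs no further argument. Finally, it is proved in \cite{CMS} that $\scl_{\Hy_g}(t_c)\leq 1/\bigl(2(2g+3+1/g)\bigr)$. This number equals our lower bound.

\begin{cor}
For $g\geq2$, we have $\scl_{\Hy_g}(t_c)=\dfrac{g}{(2g+2)(2g+1)}$. In particular, $\scl_{\M_2}(t_c)=\dfrac1{15}$.
\end{cor}

\section{Preliminaries}
Theorem~\ref{upper} uses only Sections~\ref{sec:cl} and~\ref{sec:rel}. Theorem~\ref{lower} uses only Section~\ref{sec:braid}.

\subsection{Commutator lengths and exchanges of letters}\label{sec:cl}
On a group $G$, put $d(u,v)=\cl_G(uv^{-1})$. Inverses and conjugates of commutators are commutators, so $d$ is a metric, possibly taking the value $\infty$, that is invariant under multiplication on both sides.

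\begin{lemma}\label{exchange}
{\rm (a)} If one factor of a product is replaced by a conjugate, or if two factors are exchanged, then the product moves by a distance of at most $1$.

{\rm (b)} For $x,y\in G$ and even $n>0$, we have $d((xy)^n,x^ny^n)\leq n/2$.
\end{lemma}
\begin{proof}
Part (a) follows from the invariance of $d$ and the identities
\[
(vuv^{-1})u^{-1}=[v,u],\qquad (uvw)(wvu)^{-1}=[uv,wu^{-1}].
\]
For (b), exchange the $n/2$ letters $y$ in the first half of the word $(xy)^n$ with the $n/2$ letters $x$ in its second half.
\end{proof}

The estimate (b) is classical \cite{Bav,Ca}. For the connection between commutators and interchanges of subwords, see \cite{BFI,He}. The next lemma is the familiar conjugacy of Coxeter elements, which is also used in \cite{MY}.

\begin{lemma}\label{coxeter}
Suppose that $x_1,\dots,x_k\in G$ satisfy $x_ix_j=x_jx_i$ whenever $|i-j|\geq2$. Then their product in any order is conjugate to $x_1x_2\cdots x_k$.
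\end{lemma}
\begin{proof}
For $k\geq2$, rotate the word cyclically so that it begins with $x_{k-1}$. Since $x_k$ commutes with the remaining letters, it can be moved to the second place. Now treat $x_{k-1}x_k$ as a single letter and use induction on $k$.
\end{proof}

\subsection{Relations in mapping class groups}\label{sec:rel}
The following facts are in \cite[Chapters 3--5]{FM}. Twists about disjoint curves commute. Twists about two curves are conjugate if both curves are nonseparating, or if both bound subsurfaces of the same genus.

The surface $\Sigma_g$ contains a chain of $2g+1$ nonseparating curves, in which consecutive curves meet once and all other pairs are disjoint. Their twists $t_1,\dots,t_{2g+1}$ satisfy the \textit{chain relation}
\[
(t_1t_2\cdots t_{2g+1})^{2g+2}=1.
\]

A four-holed sphere $L$ with boundary curves $a_0,a_1,a_2,a_3$ contains curves $b_1,b_2,b_3$ that satisfy the \textit{lantern relation}
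\[
t_{b_1}t_{b_2}t_{b_3}=t_{a_0}t_{a_1}t_{a_2}t_{a_3}.
\]
We number the boundary so that $b_i$ separates $a_0\cup a_i$ from the other two boundary curves.

\subsection{Braids and the marked sphere}\label{sec:braid}
For $m\geq4$, let $\Gamma_m$ be the mapping class group of a sphere with $m$ marked points, which may be permuted. Passing to the quotient $\Sigma_g/\iota$, marked at the branch points, gives the Birman--Hilden homomorphism $\Hy_g\to\Gamma_{2g+2}$ (see \cite[Section 9.4]{FM}). It sends $t_c^2$ to the twist about a curve enclosing $2$ marked points. It sends $t_{s_h}$ to the square of the twist about a curve enclosing $2h+1$ marked points.

Call one marked point $\infty$, and let $K\subset\Gamma_m$ be its stabilizer. Then $K=B_{m-1}/\langle z\rangle$, where $B_{m-1}$ is the braid group with standard generators $\sigma_1,\dots,\sigma_{m-2}$ and $z=(\sigma_1\cdots\sigma_{m-2})^{m-1}$ is the central full twist (see \cite[Section 9.2]{FM}). For $2\leq j\leq m-2$, the braid
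\[
\tau_j=(\sigma_2\cdots\sigma_j)^j
\]
represents the twist about a curve $\gamma_j$ with $j$ marked points on the side away from $\infty$. We use the same letter for a braid and its image in $K$.

\begin{theorem}[Dehornoy \cite{De}]
The group $B_{m-1}$ has a total order, invariant under left multiplication, such that $\beta>1$ whenever $\beta$ is represented by a word containing $\sigma_1$ but not $\sigma_1^{-1}$.
\end{theorem}

The next lemma collects standard properties of the Dehornoy floor $\lfloor\,\cdot\,\rfloor$ of Malyutin and Netsvetaev \cite{MN,Ma}. We include the proof.

\begin{lemma}\label{floor}
There is a function $f\colon K\to\mathbb R$ with $f(1)=0$ such that
\[
f(\alpha\beta)\leq f(\alpha)+f(\beta),\qquad
f(\beta)+f(\beta^{-1})\leq1,\qquad
f(\tau_j^n)\geq\frac{nj(j-1)}{(m-1)(m-2)}
\]
for all $\alpha,\beta\in K$, $2\leq j\leq m-2$ and $n\geq1$.
\end{lemma}
\begin{proof}
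We work in $B_{m-1}$. If $z^i\leq\alpha$ and $z^l\leq\beta$, then
\begin{equation}\label{mult}
z^{i+l}\leq z^l\alpha=\alpha z^l\leq\alpha\beta,
\end{equation}
and the same holds with all inequalities reversed. If $\beta=\sigma_1^{\pm1}$, or if $\beta$ is a word without $\sigma_1^{\pm1}$, then $\beta^{\pm1}z>1$, that is, $z^{-1}<\beta<z$. So by (\ref{mult}) every braid lies between two powers of $z$.

Let $\lfloor\beta\rfloor$ be the integer $i$ with $z^i\leq\beta<z^{i+1}$. By (\ref{mult}), we have $\lfloor\alpha\beta\rfloor\geq\lfloor\alpha\rfloor+\lfloor\beta\rfloor$. Since $\beta<z^{i+1}$ implies $z^{-i-1}<\beta^{-1}$, we have $\lfloor\beta\rfloor+\lfloor\beta^{-1}\rfloor\geq-1$. Since $\tau_j^n$ does not involve $\sigma_1$, we have $\lfloor\tau_j^n\rfloor\leq0$. Let $e$ denote the exponent sum and put
\[
f(\beta)=\frac{e(\beta)}{(m-1)(m-2)}-\lfloor\beta\rfloor.
\]
Then $f(z\beta)=f(\beta)$, so $f$ is defined on $K$. The three inequalities for the floor give the three inequalities for $f$.
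\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{upper}]
All lengths are taken in $\M_g$.

(1) Put $x=t_1t_3\cdots t_{2g+1}$ and $y=t_2t_4\cdots t_{2g}$, and let $n$ be a positive multiple of $2g+2$. The chain relation and Lemma~\ref{coxeter} give $(xy)^n=1$. The factors of $x$ commute, as do those of $y$, so $x^ny^n$ is a product of $2g+1$ conjugates of $t_c^n$. By Lemma~\ref{exchange},
\begin{equation}\label{nonsep}
\cl\bigl(t_c^{(2g+1)n}\bigr)\leq \frac n2+2g+1.
\end{equation}
Hence $\scl(t_c)\leq1/(4g+2)\leq1/10$.

For (2) and (3), we may assume that $s$ does not bound a disk. The lantern relation expresses $t_{b_1}t_{b_2}$ as the product $t_{a_0}t_{a_1}t_{a_2}t_{a_3}t_{b_3}^{-1}$ of commuting factors. For even $n>0$, Lemma~\ref{exchange}(b) therefore gives
\begin{equation}\label{lantern}
d\bigl(t_{b_1}^nt_{b_2}^nt_{b_3}^n,\ t_{a_0}^nt_{a_1}^nt_{a_2}^nt_{a_3}^n\bigr)\leq\frac n2.
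\end{equation}
We shall place $L$ so that one of its seven curves is $s$ and the other six are nonseparating. By Lemma~\ref{exchange}(a), replacing the corresponding six factors by $t_c^n$ adds at most $6$ to this distance.

(2) If $g\geq3$, one side of $s$ has genus $h\geq2$. Build $\Sigma_g$ from $L$ by attaching a one-holed surface of genus $g-h$ along $a_0$ and a connected three-holed surface of genus $h-2$ along $a_1\cup a_2\cup a_3$. We may take $s=a_0$, and the other six curves are nonseparating. Now (\ref{lantern}) gives
\[
\cl(t_s^n)=d(t_c^{3n},\,t_s^nt_c^{3n})\leq \frac n2+6.
\]
Hence $\scl(t_s)\leq1/2$.

(3) Build $\Sigma_2$ from $L$ by gluing $a_0$ to $a_1$ and $a_2$ to $a_3$. We may take $s=b_1$, and the other six curves are nonseparating. Now (\ref{lantern}) gives
\[
d(t_s^n,t_c^{2n})=d(t_s^nt_c^{2n},\,t_c^{4n})\leq\frac n2+6.
\]
Take $n=30k$. Since $\cl(t_c^{60k})\leq6k+5$ by (\ref{nonsep}), we get $\cl(t_s^{30k})\leq21k+11$. Hence $\scl(t_s)\leq7/10$.
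\end{proof}

For the lower bounds, we apply the usual transfer formula to the function $f$ on $K\subset\Gamma_m$. The resulting estimate is of Milnor--Wood type; compare Baykur's treatment of boundary twists in \cite{Bay}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\gamma$ be a curve on the sphere with $k$ marked points on one side and $m-k$ on the other, where $2\leq k\leq m-2$. We claim that
\begin{equation}\label{sphere}
\scl_{\Gamma_m}(t_\gamma)\geq\frac{k(m-k)}{2m(m-1)}.
\end{equation}

For a marked point $p$, let $j(p)$ be the number of marked points on the side of $\gamma$ away from $p$. Choose $r_p\in\Gamma_m$ carrying $p$ to $\infty$ and $\gamma$ to $\gamma_{j(p)}$. For $x\in\Gamma_m$, define
\[
x_p=r_{x(p)}\,x\,r_p^{-1}\in K,\qquad F(x)=\sum_p f(x_p).
\]
Then $F(1)=0$. Since $(xy)_p=x_{y(p)}y_p$ and $(x^{-1})_{x(p)}=(x_p)^{-1}$, Lemma~\ref{floor} gives
\[
F(xy)\leq F(x)+F(y),\qquad F(x)+F(x^{-1})\leq m.
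\]
So $F$ is at most $2m$ on each commutator, and $F(x)\leq2m\cl_{\Gamma_m}(x)$ for all $x$.

The twist $t_\gamma$ fixes every marked point, so $(t_\gamma^n)_p=\tau_{j(p)}^n$. There are $m-k$ points with $j(p)=k$, and the other $k$ points have $j(p)=m-k$. By Lemma~\ref{floor},
\[
F(t_\gamma^n)\geq n\,\frac{(m-k)k(k-1)+k(m-k)(m-k-1)}{(m-1)(m-2)}
=n\,\frac{k(m-k)}{m-1}.
\]
This proves (\ref{sphere}).

Now take $m=2g+2$ and apply the homomorphism $\Hy_g\to\Gamma_m$. The cases $k=2$ and $k=2h+1$ of (\ref{sphere}) give
\[
2\scl_{\Hy_g}(t_c)\geq\frac{2g}{(2g+2)(2g+1)},\qquad
\scl_{\Hy_g}(t_{s_h})\geq\frac{(2h+1)(2g-2h+1)}{(2g+2)(2g+1)},
\]
as required.
\end{proof}

\end{document}
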